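\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hext}{H_q^{\mathrm{ext}}}
\newcommand{\Sol}{\operatorname{Sol}}

\title{The mirabolic monodromy for all values of the parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
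We determine the monodromy of the trigonometric KZ connection with values in the covariant representation, as a module over the affine Hecke algebra, for every reduced root system and every value of the parameters $(\vartheta,k)$. In type $\mathsf A$, this is the monodromy of the mirabolic Harish--Chandra $\mathcal D$--module. We deduce a necessary and sufficient condition for the Finkelberg--Ginzburg conjecture to hold, in any rank. The proof lets $\vartheta$ and $k$ vary together, and recovers the resulting family of representations from its behaviour in codimension one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Among the mirabolic $\mathcal D$--modules on $SL_n(\IC)\times\IC^n$ of Gan and Ginzburg \cite{GG}, a distinguished role is played by the Harish--Chandra module $\mathcal G_{\vartheta,c}$ of Finkelberg and Ginzburg \cite{FG}. It depends on $c\in\IC$ and $\vartheta\in\h^*/W$, where $\h\subset\mathfrak{sl}_n$ is a Cartan subalgebra and $W=\mathfrak S_n$. On an open set, it is a local system of rank $n!$. This local system is pulled back from the trigonometric KZ connection $\nabla^K(\vartheta,k)$, $k=c-1$, whose fibre is the covariant representation $K_\vartheta$ of the degenerate affine Hecke algebra (see \cite[\S1.2]{TLW}).

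\subsection{}\label{conj}
The monodromy of $\nabla^K(\vartheta,k)$ is a module over the extended affine Hecke algebra $\Hext$, with $q=e^{2\pi\ii k}$ and central character $\Theta=\exp(\vartheta)$. Let $K(\Theta)$ be the covariant representation of $\Hext$, that is, the universal module with this central character which is generated by a vector fixed by the generators $T_i$ of the finite Hecke algebra. The following is \cite[Conj.~6.4.1]{FG}, in the form given in \cite{TLW}.

\begin{conjecture}
If $c$ is not a fraction in $(0,1)$ with denominator at most $n$, the monodromy of $\nabla^K(\vartheta,k)$ is isomorphic to $K(\Theta)$.
\end{conjecture}

Both representations make sense for any reduced root system $R$ and any $W$--invariant function $k:R\to\IC$. We work in this generality.

\subsection{Previous results}
The conjecture is true when $K(\Theta)$ is irreducible, by a result of Cherednik \cite[Prop.~3.4]{Ch}, \cite[Prop.~7.6]{TLW}. Toledano Laredo and Walters computed the monodromy for all parameters in rank 1, and found that the conjecture can fail \cite[Thm.~8.1]{TLW}. In type $\mathsf A$ and higher rank, they used shift operators to move resonant parameters to non--resonant ones, outside a set of codimension 2 \cite[Thm.~9.1]{TLW}. They also gave counterexamples with $k\in\IZ$. Their higher rank theorem leaves the codimension 2 set untreated and, as they point out, does not decide the conjecture on its complement.

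Two other works are close to ours. Varagnolo and Vasserot computed the monodromy of certain projective modules over the trigonometric Cherednik algebra by a deformation argument \cite{VV}. Liu constructed an algebraic counterpart of their KZ functor by means of quiver Hecke algebras \cite{Li}.

\subsection{The monodromy for arbitrary parameters}\label{i:main}
Let $\lambda\in\h^*$ be a preimage of $\vartheta$, and $\Lambda=\exp(\lambda)$ its image in the dual torus $H^\vee$. We show that the monodromy is determined by $(\Lambda,q)$ and by the set of roots
\begin{equation}\label{eq:Sigma}
\Sigma(\lambda,k)=\{\alpha\in R\mid k_\alpha-\lambda(\alpha^\vee)\in\IZ_{>0}\}.
\end{equation}

Let $z$ be a variable point of $H^\vee$, and $t$ a variable Hecke parameter. Write $z^\nu$ for the value of $z$ on a coweight $\nu$, and set $z_\alpha=z^{\alpha^\vee}$. Let $(\cO,\fm)$ be the local ring of germs of holomorphic functions of $(z,t)$ at $(\Lambda,q)$. Let $\cL$ be the $\cO$--module of tuples $(f_w)_{w\in W}$ of meromorphic germs such that
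\begin{itemize}
\item $f_w\cdot\prod_{\alpha\in\Sigma(\lambda,k),\,w\alpha>0}(z_\alpha-t_\alpha)$ is holomorphic,
\item $f_w=f_{ws_\beta}$ on the divisor $z_\beta=1$, whenever $\lambda(\beta^\vee)\in\IZ$.
\end{itemize}
The generators of the affine Hecke algebra act on such tuples by
\begin{equation}\label{eq:action}
(Y^\nu f)_w=z^{w^{-1}\nu}f_w,\qquad
(T_if)_w=f_w+\frac{1-t_\alpha z_\alpha}{1-z_\alpha}\,(f_{s_iw}-f_w),
\end{equation}
where $\alpha=w^{-1}\alpha_i$. Our main result is the following (Thms.~\ref{th:basis} and \ref{th:main}).

\begin{theorem}
For any $R$ and any $(\vartheta,k)$, the module $\cL$ is free of rank $|W|$, and the monodromy of $\nabla^K(\vartheta,k)$ is isomorphic to $\cL/\fm\cL$.
\end{theorem}

Formula \eqref{eq:bw} gives a triangular basis of $\cL$ whose entries are rational functions of $(z,t)$. One obtains monodromy matrices by writing \eqref{eq:action} in that basis, and evaluating at $(\Lambda,q)$. The KZ connection with values in a principal series representation has a similar description (Thm.~\ref{th:induced}).

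\subsection{The range of validity of the conjecture}\label{i:iff}
Set $k^\flat_\alpha=1-k_\alpha$ if $k_\alpha\in\{\frac12,\frac32,\frac52,\dots\}$, and $k_\alpha^\flat=k_\alpha$ otherwise. The following is a special case of Theorem \ref{th:iff}.

\begin{theorem}
The monodromy of $\nabla^K(\vartheta,k)$ is isomorphic to $K(\Theta)$ if, and only if,
\[k^\flat_\alpha-\lambda(\alpha^\vee)\notin\IZ_{>0}\qquad\text{for all }\alpha\in R.\]
\end{theorem}

This decides Conjecture \ref{conj} at every point. In particular, for each $n\geq2$ and each $c$, its conclusion fails exactly on an explicit infinite union of hyperplanes in $\h^*$.

\subsection{Principal series, and integral values of $k$}
The module $\cL/\fm\cL$ is often a familiar one. For $SL_n$, if $q$ is not a root of unity of order at most $n$, it is a principal series representation for \emph{every} $\vartheta$ (Thm.~\ref{th:ps}). The same is true for any $R$ if $0<\Re k_\alpha<1$ for all $\alpha$, or if $k$ is a constant not in $\mathbb Q$.

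For $k\in\IZ$, the monodromy is described by congruences along the edges of a graph on $W$ (Thm.~\ref{th:integer}). Already for $SL_3$, it need not be a covariant or a principal series representation.

\subsection{Deforming the parameters}
We do not remove resonances. Instead, we regard the monodromy representations as a vector bundle over the space of all $(\lambda,k)$, and use the fact that a meromorphic map of vector bundles is an isomorphism as soon as it is one in codimension 1. Letting $k$ vary is essential. It separates the divisors $\lambda(\alpha^\vee)\in\IZ$, where series solutions have poles, from the divisors $\lambda(\alpha^\vee)\in k_\alpha+\IZ$, where the monodromy is reducible.

The analytic tools are the Harish--Chandra series and the $c$--function of Heckman and Opdam \cite{HO,HS,Op}. Describing a module by congruences and pole conditions follows \cite{KK,GKM,GKV}. Our basis is modelled on the bases attached to straight paths in a hyperplane arrangement in the theory of quiver Hecke algebras, see \cite{We,Li}.

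\subsection{Outline of the paper}
Section \ref{s:prelim} fixes notation and lists the results we quote. In Section \ref{s:modules}, we construct and study a family of $\Hext$--modules $M(\Sigma)$. Section \ref{s:HC} is devoted to the series solutions of the KZ connection. We identify the monodromy with $M(\Sigma(\lambda,k))$ in Section \ref{s:main}, and derive the remaining results in Section \ref{s:conseq}.

\section{Hecke algebras and the KZ connection}\label{s:prelim}

This section sets up the algebras and the connection, with the presentations used in \cite{TLW}.

\subsection{Root systems}
Let $\fe$ be a Euclidean space with complexification $\h$, and $R$ a reduced crystallographic root system spanning $\fe^*$, with Weyl group $W$. Fix positive roots $R_+$, with simple roots $\alpha_i$, fundamental coweights $\varpi_i^\vee$ and half--sum $\rho$. Let $Q$ be the root lattice, $Q_+$ the monoid generated by $R_+$, and $P^\vee$ the coweight lattice. For $\lambda\in\h^*$, we abbreviate $\lambda(\alpha^\vee)$ to $\lambda_\alpha$.

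Set $H^\vee=\operatorname{Hom}(P^\vee,\IC^\times)$. The map $\exp:\h^*\to H^\vee$ given by $\exp(\lambda)(\nu)=e^{2\pi\ii\lambda(\nu)}$ has kernel $Q$. Throughout, $k:R\to\IC$ is $W$--invariant, and
\[\vartheta=W\lambda,\quad \Lambda=\exp(\lambda),\quad\Theta=W\Lambda,\quad
q_\alpha=e^{2\pi\ii k_\alpha},\quad \rho_k=\tfrac12\sum_{\alpha>0}k_\alpha\alpha.\]
A subscript $i$ stands for $\alpha_i$.

\subsection{The degenerate affine Hecke algebra}\label{ss:deg}
The algebra $H_k$ is generated by $W$ and $S\h$, subject to
\[s_ip={}^{s_i}p\,s_i-k_i\frac{p-{}^{s_i}p}{\alpha_i^\vee},\qquad p\in S\h.\]
Its covariant representation $K_\vartheta$ is induced from the character of $\IC W\otimes S\h^W$ which is trivial on $W$ and evaluates invariants at $\vartheta$. Its principal series representation $I_\lambda$ is induced from the character $\lambda$ of $S\h$.

Fix a homogeneous basis $\{p_j\}$ of $S\h$ over $S\h^W$. This identifies all the $K_\vartheta$ with one vector space $V$ of dimension $|W|$. The generators of $H_k$ act on $V$ by matrices which are polynomial in $(\lambda,k)$.

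\subsection{The extended affine Hecke algebra}\label{ss:aha}
Let $A=\IC P^\vee$, with basis $\{Y^\nu\}$, and set $X_\alpha=Y^{\alpha^\vee}$. The algebra $\Hext$ is generated by $A$ and by elements $T_i$ which satisfy the braid relations and
\begin{equation}\label{eq:hecke}
(T_i-1)(T_i+q_i)=0,\qquad
T_ia-{}^{s_i}a\,T_i=(q_i-1)\frac{{}^{s_i}a-a}{1-X_i^{-1}}\quad(a\in A).
\end{equation}

The principal series representation $I(\Lambda)$ is induced from the character $\Lambda$ of $A$. Let $\eps:W\to\{\pm1\}$ be a character, and $\eps_\alpha=\eps(s_\alpha)$. The covariant representation $K(\Theta)^\eps$ is the universal module generated by a vector on which $A^W$ acts by $\Theta$, and $T_i$ acts by $1$ if $\eps_i=1$ and by $-q_i$ if $\eps_i=-1$. That vector generates it over $A$. We omit $\eps$ when it is trivial. All these modules have dimension $|W|$.

We use the following two results.
\begin{enumerate}
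\item[(K)] (Kato \cite[Thm.~2.2]{Ka}, see \cite[Thm.~6.4]{TLW}.) If $\Lambda(\alpha^\vee)\neq q_\alpha$ for all $\alpha\in R$, then $K(\Theta)$ is irreducible.
\item[(S)] (Steinberg \cite[\S2]{St}.) The ring $A$ has a basis $\{a_j\}_{j=1}^{|W|}$ over $A^W$, and $\det({}^{w}a_j)_{w,j}$ is a unit of $A$ times $\prod_{\alpha>0}(1-X_\alpha)^{|W|/2}$.
\end{enumerate}

\subsection{The connection and its monodromy}\label{ss:mon}
Let $N$ be a finite--dimensional $H_k$--module. The trigonometric KZ connection acts on $N$--valued functions on $\h$ by
\begin{equation}\label{eq:KZ}
\nabla_\xi=\partial_\xi-B_\xi+\rho_k(\xi)+\xi,\qquad
B_\xi=\sum_{\alpha>0}k_\alpha\alpha(\xi)\frac{1-s_\alpha}{1-e^{-\alpha}},
\end{equation}
where $\xi\in\h$ and $s_\alpha$ act on the values. It is flat, $W$--equivariant and invariant under translation by $2\pi\ii P^\vee$. For $N=K_\vartheta$, it is $\nabla^K(\vartheta,k)$.

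Let $\Sol(N)$ be the space of flat sections on the convex set $U=\{x\in\h\mid\Re\alpha_i(x)<0\text{ for all }i\}$. For $F\in\Sol(N)$, let $F^\pm$ be the continuation of $F$ to $s_iU$ through the part of the wall $\Re\alpha_i=0$ where $0<\pm\Im\alpha_i<2\pi$. The monodromy operators are
\[(Y^\nu F)(x)=e^{-2\pi\ii\rho_k(\nu)}F(x-2\pi\ii\nu),\qquad (T_iF)(x)=s_iF^-(s_ix).\]
It is well known that they make $\Sol(N)$ an $\Hext$--module \cite{Ch,HS,VV}.

Since orientations matter below, we check that these formulae match \eqref{eq:hecke}. The residue of $B$ on $\alpha_i=0$ is $k_i(1-s_i)$, and $\alpha_i$ makes a positive half turn in the definition of $T_i$. This gives the eigenvalues $1$ and $-q_i$. If $\alpha_i(\nu)=0$, then $Y^\nu$ commutes with $T_i$. If $\alpha_i(\nu)=1$, the formula $(T_i^{-1}F)(x)=s_iF^+(s_ix)$ gives $q_iT_i^{-1}Y^\nu=Y^{s_i\nu}T_i$. These two cases generate the second relation in \eqref{eq:hecke}.

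Evaluation at a fixed point of $U$ identifies $\Sol(K_\vartheta)$ with $V$. The operators $T_i$ and $Y^\nu$ then become entire functions of $(\lambda,k)$.

\section{The modules $M(\Sigma)$}\label{s:modules}

In this section, which does not involve the connection, we fix $(\Lambda,q)$ and attach an $\Hext$--module to suitable sets of roots.

\subsection{The generic representation}\label{ss:generic}
Let $(\cO,\fm)$ be as in \ref{i:main}, with one variable $t_\alpha$ for each $W$--orbit of roots. It is a unique factorisation domain. Let $\mathcal F$ be its field of fractions, and write $f\doteq g$ if $f/g$ is a unit of $\cO$. Set $\pi_\alpha=z_\alpha-t_\alpha$, and
\[R_\Lambda=\{\beta\in R\mid\Lambda(\beta^\vee)=1\},\qquad
R_{\Lambda,q}=\{\alpha\in R\mid\Lambda(\alpha^\vee)=q_\alpha\}.\]
The elements $1-z_\beta$, $\beta\in R_\Lambda/\pm1$, and $\pi_\alpha$, $\alpha\in R_{\Lambda,q}$, lie in $\fm$. Their differentials are non--zero and pairwise non--proportional, so they generate distinct primes. For all other roots, $1-z_\beta$ and $\pi_\alpha$ are units. Note that $1-t_\alpha z_\alpha\doteq\pi_{-\alpha}$.

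Let $\mathbf H$ be the affine Hecke algebra over $\cO$ with parameters $t_\alpha$, so that $\mathbf H/\fm\mathbf H=\Hext$. By \eqref{eq:hecke}, a vector $v$ in an $\mathbf H$--module which is fixed by $T_i$ satisfies
\begin{equation}\label{eq:poly}
T_i(av)=\Big(a+\frac{1-t_iX_i}{1-X_i}({}^{s_i}a-a)\Big)v,\qquad a\in A.
\end{equation}
This applies to the module $\cO\otimes A$ induced from $T_i\mapsto1$, with $v=1$.

Let $\cV=\bigoplus_{w\in W}\mathcal F e_w$, and write its elements as $f=\sum f_we_w$. Define an $\cO$--linear map
\[\iota:\cO\otimes A\to\cV,\qquad\iota(Y^\nu)=\sum_wz^{w^{-1}\nu}e_w.\]
It intertwines \eqref{eq:poly} and multiplication by $Y^\nu$ with the operators \eqref{eq:action}. By (S), its image spans $\cV$ over $\mathcal F$. Thus \eqref{eq:action} defines an action of $\mathbf H$ on $\cV$.

\subsection{The lattices $\cL(\Sigma)$}\label{ss:lattice}
For $\Sigma\subset R_{\Lambda,q}$, set
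\[d_w=d_w(\Sigma)=\prod_{\alpha\in\Sigma,\ w\alpha>0}\pi_\alpha.\]
Let $\cL(\Sigma)$ be the set of $f\in\cV$ such that, for all $w\in W$,
\begin{enumerate}
\item[(L1)] $d_wf_w\in\cO$,
\item[(L2)] $f_w-f_{ws_\beta}$ vanishes on the divisor $z_\beta=1$, for all $\beta\in R_\Lambda$.
\end{enumerate}
These are conditions on orders of vanishing. Hence $\cL(\Sigma)$ is the intersection of its localisations $\cL(\Sigma)_\fp$ at the height one primes of $\cO$, and $\cL(\Sigma)_\fp$ is defined by the conditions at $\fp$ alone. In particular,
\begin{equation}\label{eq:local}
\cL(\Sigma)_\fp=\cL(\emptyset)_\fp\qquad\text{if }\fp=(1-z_\beta),\ \beta\in R_\Lambda.
\end{equation}

Given a $W$--invariant function $m:R\to\mathbb R$ and $p\in\fe^*$, set
\[\Sigma_{p,m}=\{\alpha\in R_{\Lambda,q}\mid p(\alpha^\vee)<m_\alpha\}.\]
We call $\Sigma$ \emph{admissible} if $\Sigma=\Sigma_{p,m}$, where $p(\alpha^\vee)\ne m_\alpha$ for all $\alpha\in R_{\Lambda,q}$. The set $\Sigma(\lambda,k)$ of \eqref{eq:Sigma} is admissible, with $p=\Re\lambda$ and $m=\Re k-\frac12$.

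\subsection{Divided differences}\label{le:D}
If $\beta\in R_\Lambda$, the reflection $s_\beta$ fixes the divisor $z_\beta=1$ pointwise. In particular, it fixes $\Lambda$ and acts on $\cO$. Define operators on $\cV$ by
\[(\sigma_\beta f)_w=s_\beta(f_{ws_\beta}),\qquad D_\beta=\frac{1}{1-z_\beta}(1-\sigma_\beta).\]

\begin{lemma}
If $s_\beta\Sigma=\Sigma$, then $D_\beta$ preserves $\cL(\Sigma)$.
\end{lemma}
\begin{proof}
We have $s_\beta(d_{ws_\beta})=d_w$, and $ws_\gamma s_\beta=ws_\beta s_{s_\beta\gamma}$ for $\gamma\in R_\Lambda$. Thus $\sigma_\beta$ preserves $\cL(\Sigma)$. If $f\in\cL(\Sigma)$, then $g=D_\beta f$ therefore satisfies (L1) and (L2) at all primes other than $(1-z_\beta)$. At that prime, $f_w-s_\beta(f_{ws_\beta})$ vanishes by (L2), so $g_w$ is regular. Finally, $g_{ws_\beta}=z_\beta^{-1}s_\beta(g_w)$, which agrees with $g_w$ on $z_\beta=1$.
\end{proof}

\subsection{An explicit basis}\label{th:basis}
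Let $\Sigma=\Sigma_{p,m}$ be admissible. After moving $p$ slightly, we may assume that it is regular, and that none of the rays $p-\mathbb R_{\geq0}\,w^{-1}\rho$ meets two root hyperplanes at the same point. Set
\[R_\Lambda^+=\{\beta\in R_\Lambda\mid p(\beta^\vee)>0\},\qquad
\Pi=\prod_{\beta\in R^+_\Lambda}(1-z_\beta),\]
and let $n(w)$ be the number of $\beta\in R_\Lambda^+$ with $w\beta>0$.

Fix $w$, and let $r=n(w)$. The ray $p-\mathbb R_{\geq0}\,w^{-1}\rho$ crosses the hyperplane of $\beta\in R_\Lambda^+$ exactly when $w\beta>0$. Let $\beta_1,\dots,\beta_r$ be these roots in the order of crossing, and $p_1,\dots,p_r$ the crossing points. Set
\[\Sigma_0=\Sigma,\qquad \Sigma_j=\Sigma_{p_j,m},\qquad g_j=\prod_{\alpha\in\Sigma_j\setminus\Sigma_{j-1}}\pi_\alpha,\]
and define
\begin{equation}\label{eq:bw}
b_w=g_1D_{\beta_1}\,g_2D_{\beta_2}\cdots g_rD_{\beta_r}\Big(\frac{\Pi}{d_w(\Sigma_r)}\,e_w\Big).
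\end{equation}

\begin{theorem}
The vectors $b_w$ are a basis of $\cL(\Sigma)$ over $\cO$, and
\begin{equation}\label{eq:triang}
b_w\in\frac{1}{d_w(\Sigma)}\prod_{\beta\in R_\Lambda^+,\ w\beta<0}(1-z_\beta)\ e_w+\sum_{n(y)<n(w)}\mathcal Fe_y.
\end{equation}
Consequently, $|W|$ elements of $\cL(\Sigma)$ are a basis if, and only if, their determinant with respect to $\{e_w\}$ is a unit times
\begin{equation}\label{eq:covol}
\Delta(\Sigma)=\Pi^{|W|/2}\prod_{\alpha\in\Sigma}\pi_\alpha^{-|W|/2}.
\end{equation}
\end{theorem}
\begin{proof}
The vector in brackets in \eqref{eq:bw} lies in $\cL(\Sigma_r)$. The reflection $s_{\beta_j}$ fixes $\Lambda$ and $p_j$, hence preserves $\Sigma_j$. By Lemma \ref{le:D}, $D_{\beta_j}$ preserves $\cL(\Sigma_j)$. Moreover, $g_j\cL(\Sigma_j)\subset\cL(\Sigma_{j-1})$, because $d_y(\Sigma_j)$ divides $g_jd_y(\Sigma_{j-1})$ for all $y$. Thus $b_w\in\cL(\Sigma)$.

Let $C$ be the chamber of the root system $R_\Lambda$ containing $p$. For $y\in W$, let $u_y$ be the element of the Weyl group of $R_\Lambda$ such that $-y^{-1}\rho\in u_yC$. Then $n(y)$ is the length of $u_y$ relative to $C$, and $u_{ys_\beta}=s_\beta u_y$ for $\beta\in R_\Lambda$. In particular,
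\begin{equation}\label{eq:up}
n(ws_\beta)>n(w)\qquad\text{if }\beta\in R^+_\Lambda\text{ and }w\beta<0.
\end{equation}

The ray is a minimal gallery from $C$ to $u_wC$, and so gives a reduced word for $u_w$. Expanding \eqref{eq:bw} produces multiples of the vectors $e_y$, where $y=ws_{\beta_{j_a}}\cdots s_{\beta_{j_1}}$ and $j_1<\dots<j_a$. The element $u_y=s_{\beta_{j_1}}\cdots s_{\beta_{j_a}}u_w$ is obtained by deleting the letters in positions $j_1,\dots,j_a$ from the reduced word. Hence $n(y)<n(w)$ unless $a=0$, and the coefficient of $e_w$ in $b_w$ is
\[\frac{g_1\cdots g_r}{d_w(\Sigma_r)}\cdot\frac{\Pi}{(1-z_{\beta_1})\cdots(1-z_{\beta_r})}.\]
Along the ray, $\alpha^\vee$ decreases if $w\alpha>0$, and increases otherwise. So only roots with $w\alpha>0$ can enter the sets $\Sigma_j$, and such roots never leave them. This gives $d_w(\Sigma_r)=g_1\cdots g_r\,d_w(\Sigma)$, and \eqref{eq:triang} follows.

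Let now $0\neq f\in\cL(\Sigma)$, and choose $w$ with $f_w\ne0$ and $n(w)$ maximal. By \eqref{eq:up} and (L2), $d_wf_w$ is divisible by $1-z_\beta$ for every $\beta\in R_\Lambda^+$ with $w\beta<0$. We may therefore remove the component $f_w$ by subtracting an element of $\cO b_w$. The only other components which change have $n(y)<n(w)$. By induction, the $b_w$ span $\cL(\Sigma)$. By \eqref{eq:triang}, their determinant is $\Delta(\Sigma)$.
\end{proof}

\subsection{The action of $\mathbf H$}\label{pr:stable}
Let $\chi$ be the indicator function of $\Sigma$, and $\alpha=w^{-1}\alpha_i$. The set of roots made positive by $s_iw$ is obtained from the one for $w$ by replacing $\alpha$ with $-\alpha$. Therefore,
\begin{equation}\label{eq:ratio}
(1-t_\alpha z_\alpha)\frac{d_w}{d_{s_iw}}\doteq\pi_\alpha^{\chi(\alpha)}\,\pi_{-\alpha}^{1-\chi(-\alpha)}.
\end{equation}

\begin{proposition}
The image of $\iota$ is $\cL(\emptyset)$, and every $\cL(\Sigma)$ is stable under $\mathbf H$.
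\end{proposition}
\begin{proof}
The vectors $\iota(a_j)$ lie in $\cL(\emptyset)$, and are a basis by (S) and \eqref{eq:covol}. In particular, $\cL(\emptyset)$ is stable. For general $\Sigma$, it suffices to show that each $\cL(\Sigma)_\fp$ is stable. If $\fp=(1-z_\beta)$, this follows from \eqref{eq:local}. At any other prime, only (L1) is imposed and the coefficients in \eqref{eq:action} are regular. The claim then holds because \eqref{eq:ratio} lies in $\cO$.
\end{proof}

For admissible $\Sigma$, we thus obtain an $\Hext$--module of dimension $|W|$,
\[M(\Sigma)=\cL(\Sigma)/\fm\cL(\Sigma).\]

\subsection{Covariant and principal series representations}\label{pr:examples}
Set $\Sigma^\eps=\{\alpha\in R_{\Lambda,q}\mid\eps_\alpha=-1\}$. It is admissible, with $p=0$ and $m_\alpha=-\eps_\alpha$. So is $R_{\Lambda,q}\cap R_+$, with $p=-\rho$ and $m=0$.

\begin{proposition}
$M(\Sigma^\eps)\cong K(\Theta)^\eps$ and $M(R_{\Lambda,q}\cap R_+)\cong I(\Lambda)$.
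\end{proposition}
\begin{proof}
Let $\nu=\sum_{\eps_i=-1}\varpi_i^\vee$, and
\[a=Y^{-\nu}\prod_{\alpha>0,\ \eps_\alpha=-1}(1-t_\alpha X_\alpha),\qquad
v=\iota(a)\prod_{\alpha\in R,\ \eps_\alpha=-1}\pi_\alpha^{-1}.\]
If $\eps_i=1$, then ${}^{s_i}a=a$, and $T_iv=v$. If $\eps_i=-1$, then ${}^{s_i}a=a\,(X_i-t_i)/(1-t_iX_i)$, and \eqref{eq:poly} gives $T_iv=-t_iv$. The vector $v$ satisfies (L2), and $v_w\doteq d_w(\Sigma^\eps)^{-1}$. So $v\in\cL(\Sigma^\eps)$, and the $a_jv$ are a basis by (S) and \eqref{eq:covol}. Since $A^W$ acts on $M(\Sigma^\eps)$ by $\Theta$, we get a surjection $K(\Theta)^\eps\to M(\Sigma^\eps)$ between modules of equal dimension.

Let next $\Sigma=R_{\Lambda,q}\cap R_+$, and $v=\Pi d_1^{-1}e_1\in\cL(\Sigma)$, where $1$ is the identity of $W$. Then $Y^\nu v=z^\nu v$. Let $T_w$ be the product of the $T_i$ along a reduced word for $w$. By \eqref{eq:action} and induction on the length, $T_wv$ is supported on the Bruhat interval below $w$, and
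\[(T_wv)_w=\frac{\Pi}{d_1}\prod_{\alpha>0,\ w\alpha<0}\frac{\pi_\alpha}{z_\alpha-1}.\]
Since $\prod_{\alpha>0}\pi_\alpha/(z_\alpha-1)\doteq d_1/\Pi$, the determinant of the $T_wv$ is a unit times $(\Pi/d_1)^{|W|/2}=\Delta(\Sigma)$. They are therefore a basis, and $v$ induces an isomorphism $I(\Lambda)\to M(\Sigma)$.
\end{proof}

\subsection{An obstruction to being covariant}\label{pr:obstruction}
The first isomorphism above has the following near converse.

\begin{proposition}
Let $\Sigma$ be admissible, and $E$ the symmetric difference of $\Sigma$ and $\Sigma^\eps$. If $M(\Sigma)\cong K(\Theta)^\eps$, then $E=-E$, and $q_\gamma=-1$ for all $\gamma\in E$.
\end{proposition}
\begin{proof}
Lift the generator of $K(\Theta)^\eps$ to $v\in\cL(\Sigma)$. By Nakayama's lemma, the $a_jv$ are a basis of $\cL(\Sigma)$. By (S) and \eqref{eq:covol}, $\prod_wd_wv_w$ is a unit. Each factor lies in $\cO$, so $v_w\doteq d_w^{-1}$. In particular, $f_w/v_w\in\fm$ for any $f\in\fm\cL(\Sigma)$.

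Let $\alpha$ be any root, and write $\alpha=w^{-1}\alpha_i$. Take $f=(T_i-1)v$ if $\eps_\alpha=1$, and $f=(T_i+t_i)v$ if $\eps_\alpha=-1$. Then $f\in\fm\cL(\Sigma)$, and \eqref{eq:action} gives
\[(1-t_\alpha z_\alpha)\frac{v_{s_iw}}{v_w}\equiv
\begin{cases}z_\alpha\pi_{-\alpha}&\text{if }\eps_\alpha=1\\ \pi_\alpha&\text{if }\eps_\alpha=-1\end{cases}
\qquad\bmod (1-z_\alpha)\fm.\]
The left--hand side is a unit times \eqref{eq:ratio}.

Let $\gamma\in E$. If $\eps_\gamma=1$, then $\gamma\in\Sigma$, and we take $\alpha=-\gamma$ and $e=\chi(-\gamma)$. If $\eps_\gamma=-1$, then $\gamma\in R_{\Lambda,q}\setminus\Sigma$, and we take $\alpha=\gamma$ and $e=1-\chi(-\gamma)$. In both cases, there is a unit $u$ such that
\[u\,\pi_{-\gamma}^{\,e}\equiv\pi_\gamma\quad\bmod(1-z_\gamma)\fm.\]
As $\pi_\gamma\in\fm$, this forces $e=1$ and $\pi_{-\gamma}\in\fm$, which says that $-\gamma\in E$. It follows that $q_\gamma=\Lambda(\gamma^\vee)=q_\gamma^{-1}$. If $q_\gamma$ were $1$, the congruence would hold modulo $\fm^2$. This is impossible, since $d\pi_\gamma$ and $d\pi_{-\gamma}$ are not proportional.
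\end{proof}

\section{Harish--Chandra solutions}\label{s:HC}

In this section, the parameters vary and are denoted by $(\mu,\kappa)$. We construct a flat section of $\nabla^K(W\mu,\kappa)$ which is fixed by all $T_i$, and find where it is cyclic. It is the vector valued form of the hypergeometric function of Heckman and Opdam, who proved the scalar versions of Lemma \ref{le:HC}, Proposition \ref{pr:fixed} and the holomorphy in Theorem \ref{th:entire} \cite{HO,HS,Op}. We give proofs because the exact normalisation is needed.

\subsection{Series solutions}\label{le:HC}
Let $\cP$ be the vector space of all $(\mu,\kappa)$, and $\cP^\circ$ the open subset where $\mu_\alpha\notin\IZ$ for all $\alpha\in R$. Stabilisers in $W\ltimes Q$ are generated by reflections, so on $\cP^\circ$ the points $w\mu$ are distinct modulo $Q$. For meromorphic functions on $\cP$, write $f\sim g$ if $f/g$ is entire and nowhere zero.

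For regular $\mu$, the module $K_{W\mu}$ is the space of functions on $W\mu$. Let $\delta_w\in V$ be the indicator function of $w\mu$. The matrix with columns $\delta_w$ is inverse to $(p_j(w\mu))_{w,j}$. The determinant of the latter is non--zero, of degree $\sum\deg p_j=|R_+||W|/2$. It is divisible by each $\mu_\alpha^{|W|/2}$, because the rows $w$ and $ws_\alpha$ agree on $\mu_\alpha=0$. Hence
\begin{equation}\label{eq:detdelta}
\det(\delta_w)\sim\prod_{\alpha>0}\mu_\alpha^{-|W|/2}.
\end{equation}

The operators $B_\xi$ are holomorphic in the variables $Z_i=e^{\alpha_i}$ for $|Z_i|<1$, and vanish at $Z=0$.

\begin{lemma}
For $(\mu,\kappa)\in\cP^\circ$, there is a unique flat section
\[\Phi_w=e^{-(w\mu+\rho_\kappa)}\sum_{\gamma\in Q_+}\varphi_\gamma e^\gamma,\qquad\varphi_0=\delta_w,\]
whose series converges near $Z=0$. As a function of the parameters, $\Phi_w$ is holomorphic on $\cP^\circ$ and meromorphic on $\cP$. Moreover, $\det(\Phi_w)\sim\det(\delta_w)$.
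\end{lemma}
\begin{proof}
Take $\xi\in\fe$ strictly dominant. The equation $\nabla_\xi\Phi_w=0$ expresses
\[\big(\gamma(\xi)+\xi-w\mu(\xi)\big)\varphi_\gamma\]
in terms of lower coefficients. The operator in brackets has eigenvalues $(\gamma+y\mu-w\mu)(\xi)$, $y\in W$. For $\gamma\neq0$, its determinant is a non--zero polynomial in $\mu$. On a bounded set of parameters, it has an inverse of norm $O(1/\gamma(\xi))$ for all but finitely many $\gamma$. The usual majorisation therefore yields a convergent solution, which is meromorphic in the parameters.

At a given point of $\cP^\circ$, we may choose $\xi$ so that all these operators with $\gamma\ne0$ are invertible. The solution is then unique, and holomorphic in the parameters. For $\eta\in\h$, the series $\nabla_\eta\Phi_w$ solves the same recursion with leading coefficient $0$, so it vanishes.

Finally, the trace of $\xi$ on $V$ is $\sum_ww\mu(\xi)=0$. By Liouville's formula,
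\[\det(\Phi_w)=\det(\delta_w)\,e^{-|W|\rho_\kappa}\prod_{\alpha>0}(1-e^\alpha)^{\kappa_\alpha\operatorname{tr}(1-s_\alpha)}.\qedhere\]
\end{proof}

By construction,
\begin{equation}\label{eq:Yeigen}
Y^\nu\Phi_w=e^{2\pi\ii\,w\mu(\nu)}\Phi_w.
\end{equation}

\subsection{Reduction to rank one}\label{pr:fixed}
Set
\[c_w=\prod_{\alpha\in R,\ w\alpha>0}\frac{\Gamma(1+\mu_\alpha)}{\Gamma(1-\kappa_\alpha+\mu_\alpha)},\qquad
F=\sum_{w\in W}c_w\Phi_w.\]
From \eqref{eq:detdelta}, Lemma \ref{le:HC} and $\Gamma(1+s)\Gamma(1-s)=\pi s/\sin\pi s$, we get
\begin{equation}\label{eq:detPsi}
\det(c_w\Phi_w)\sim\prod_{\alpha>0}(\sin\pi\mu_\alpha)^{-|W|/2}\prod_{\alpha\in R}\Gamma(1-\kappa_\alpha+\mu_\alpha)^{-|W|/2}.
\end{equation}

\begin{proposition}
On $\cP^\circ$, we have $T_iF=F$ for all $i$.
\end{proposition}
\begin{proof}
By continuity, we may exclude countably many hyperplanes of parameters. Fix $w$ and $i$. By \eqref{eq:Yeigen}, the span $S$ of $\Phi_w$ and $\Phi_{s_iw}$ is then a joint eigenspace of the $Y^{\varpi_j^\vee}$, $j\ne i$. It is therefore stable under $T_i$. We show that $c_w\Phi_w+c_{s_iw}\Phi_{s_iw}$ is fixed. Write $s=s_i$, $h=\alpha_i^\vee$ and $\ell=w\mu(h)$.

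Decompose $x=\tau h/2+x'$, with $\alpha_i(x')=0$. For $\Phi\in S$, set
\[\Phi^\circ(\tau)=\lim e^{(w\mu+\rho_\kappa)(x')}\Phi(x),\]
where $\Re\alpha_j(x')\to-\infty$ for all $j\neq i$. For $\Re\tau\ll0$, the limit exists by Lemma \ref{le:HC}, and
\[\Phi_w^\circ=e^{-(\kappa_i+\ell)\tau/2}(\delta_w+O(e^\tau)),\qquad
\Phi_{sw}^\circ=e^{-(\kappa_i-\ell)\tau/2}(\delta_{sw}+O(e^\tau)).\]
In the same limit, the equation $\nabla_{h/2}\Phi=0$ converges, uniformly for $\tau$ in compact subsets of $\IC\setminus2\pi\ii\IZ$, to
\begin{equation}\label{eq:rk1}
G'=\tfrac12\kappa_i\coth(\tau/2)\,(1-s)G-\tfrac12(h+\kappa_is)G.
\end{equation}
Hence the injective map $\Phi\mapsto\Phi^\circ$ commutes with analytic continuation in $\tau$. In particular, $\Phi\in S$ is fixed by $T_i$ if $\Phi^\circ$ is holomorphic at $\tau=0$ and $s\Phi^\circ(-\tau)=\Phi^\circ(\tau)$.

The operator $h+\kappa_is$ anticommutes with $s$, and its square is $h^2-\kappa_i^2$. The vector $u_+=\delta_w+\delta_{sw}$ is fixed by $s$, so $s$ acts by $-1$ on
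\[u_-=(h+\kappa_is)u_+=(\kappa_i+\ell)\delta_w+(\kappa_i-\ell)\delta_{sw}.\]
For $G=fu_++gu_-$, equation \eqref{eq:rk1} reads
\[f'=\tfrac12(\kappa_i^2-\ell^2)g,\qquad f=2\kappa_i\coth(\tau/2)g-2g'.\]
Putting $g=\sinh(\tau/2)\psi$ turns this into
\[\psi''+(1-\kappa_i)\coth(\tau/2)\psi'=\tfrac14\big(\ell^2-(1-\kappa_i)^2\big)\psi,\]
which has the solution
\[\psi={}_2F_1\big(1-\kappa_i+\ell,\,1-\kappa_i-\ell;\,\tfrac32-\kappa_i;\,-\sinh^2(\tau/4)\big).\]
For this choice, $f$ and $g$ are holomorphic at $0$, $f$ is even and $g$ is odd. Thus $sG(-\tau)=G(\tau)$.

The connection formula \cite[15.8.2]{DLMF} and the duplication formula for $\Gamma$ give, as $\tau\to-\infty$,
\[g=C\sum_\pm\frac{\Gamma(\pm\ell)}{\Gamma(1-\kappa_i\pm\ell)}\,e^{-(\kappa_i\pm\ell)\tau/2}(1+\cdots),\qquad
C=-\frac{\Gamma(\frac32-\kappa_i)}{4^{\kappa_i}\sqrt\pi},\]
where the dots are power series in $e^{\tau/2}$ without constant term. The coefficients of $u_-$ in $\delta_w$ and $\delta_{sw}$ are $1/(2\ell)$ and $-1/(2\ell)$. Therefore,
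\[\frac{G}{2C}=\frac{\Gamma(1+\ell)}{\Gamma(1-\kappa_i+\ell)}\Phi_w^\circ+\frac{\Gamma(1-\ell)}{\Gamma(1-\kappa_i-\ell)}\Phi_{sw}^\circ.\]
These two coefficients are the only factors in which $c_w$ and $c_{sw}$ differ, and the result follows.
\end{proof}

\subsection{Holomorphy and cyclicity}\label{th:entire}
Recall the basis $\{a_j\}$ of $A$ over $A^W$ from \ref{ss:aha}.

\begin{theorem}
The section $F$ is an entire function on $\cP$, and
\[\det(a_jF)\sim\prod_{\alpha\in R}\Gamma(1-\kappa_\alpha+\mu_\alpha)^{-|W|/2}.\]
\end{theorem}
\begin{proof}
The formula follows from \eqref{eq:Yeigen}, \eqref{eq:detPsi} and (S). The poles of $F$ lie on hyperplanes $\mu_\beta=n$, $n\in\IZ$. Suppose that $F$ has a pole of order $r>0$ on one of them, and set $F'=(\mu_\beta-n)^rF$. Since $\kappa$ is unconstrained on this hyperplane, it contains a point at which $F'$ is holomorphic and non--zero, and $\mu_\alpha-\kappa_\alpha\notin\IZ$ for all $\alpha$.

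By continuity, the value of $F'$ at this point is fixed by the $T_i$, and $A^W$ acts on it by evaluation at $\exp(\mu)$. It therefore generates a non--zero quotient of the covariant representation, which is irreducible by (K). So the vectors $a_jF'$ are linearly independent at this point. But $\det(a_jF')=(\mu_\beta-n)^{r|W|}\det(a_jF)$ vanishes there, a contradiction.
\end{proof}

\section{Monodromy for all parameters}\label{s:main}

We now fix $(\lambda,k)$ and compare the two previous sections. The substitution $z=\exp(\mu)$, $t=e^{2\pi\ii\kappa}$ identifies $\cO$ with the ring of germs of holomorphic functions at $(\lambda,k)\in\cP$.

\subsection{Main result}\label{th:main}
By \ref{ss:mon}, the monodromy operators make $\cO\otimes V$ an $\mathbf H$--module. Its reduction modulo $\fm$ is $\Sol(K_\vartheta)$.

\begin{theorem}
Let $\Sigma=\Sigma(\lambda,k)$. The $\mathcal F$--linear map
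\[\Xi:\cV\to\mathcal F\otimes V,\qquad e_w\mapsto c_w\Phi_w,\]
restricts to an isomorphism of $\mathbf H$--modules $\cL(\Sigma)\to\cO\otimes V$. In particular, the monodromy of $\nabla^K(\vartheta,k)$ is isomorphic to $M(\Sigma(\lambda,k))$.
\end{theorem}
\begin{proof}
By \eqref{eq:Yeigen}, $\Xi$ commutes with $A$, and $\Xi(\iota(a))=aF$. By Proposition \ref{pr:fixed}, formula \eqref{eq:poly} holds with $v=F$. Since $\iota(A)$ spans $\cV$, the map $\Xi$ commutes with $\mathbf H$.

The germ of $1/\Gamma(1-\kappa_\alpha+\mu_\alpha)$ is a unit times $\pi_\alpha$ if $\alpha\in\Sigma$, and is a unit otherwise. This has two consequences. First, $c_w\Phi_w/d_w$ has poles only at the primes $(1-z_\beta)$, $\beta\in R_\Lambda$. Second, \eqref{eq:detPsi} reads
\begin{equation}\label{eq:detXi}
\det\Xi\doteq\Delta(\Sigma)^{-1}.
\end{equation}

Let $f\in\cL(\Sigma)$, and let $\fp$ be a prime of height one. If $\fp$ is not of the form $(1-z_\beta)$, then $\Xi(f)=\sum_w(d_wf_w)\,c_w\Phi_w/d_w$ is regular at $\fp$. If $\fp=(1-z_\beta)$, then $f$ is an $\cO_\fp$--linear combination of the $\iota(a_j)$, by \eqref{eq:local} and Proposition \ref{pr:stable}. Each $\Xi(\iota(a_j))=a_jF$ is holomorphic by Theorem \ref{th:entire}, so $\Xi(f)$ is again regular at $\fp$. As $\cO$ is factorial, $\Xi(f)\in\cO\otimes V$.

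Thus $\Xi$ maps the free module $\cL(\Sigma)$ into $\cO\otimes V$. By Theorem \ref{th:basis} and \eqref{eq:detXi}, the determinant of this map is a unit.
\end{proof}

\begin{remark}
Translating $\lambda$ by $Q$, or $k$ by integers, therefore preserves the monodromy whenever it preserves $\Sigma(\lambda,k)$. For $k\mapsto k+1$, this happens when $\lambda_\alpha\ne k_\alpha$ for all $\alpha\in R$, in agreement with the criterion for shift operators in \cite[Thm.~4.14]{TLW}.
\end{remark}

\subsection{The connection with values in $I_\lambda$}\label{th:induced}
The other KZ connection studied in \cite{TLW} can be treated by enlarging $\Sigma$. Set
\[\Sigma^I=\Sigma(\lambda,k)\sqcup\{\alpha\in R_+\mid\lambda_\alpha=k_\alpha\}.\]
This set is admissible, with $m=\Re k$ and $p=\Re\lambda-\epsilon\rho$ for small $\epsilon>0$.

\begin{theorem}
For all $(\lambda,k)$, the module $\Sol(I_\lambda)$ is isomorphic to $M(\Sigma^I)$.
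\end{theorem}
\begin{proof}
Identify $I_\mu$ with $\IC W$. By \cite[\S3.6, Thm.~3.8]{TLW}, sending the generator of $K_{W\mu}$ to $\sum_ww$ defines a non--zero morphism $J:K_{W\mu}\to I_\mu$, polynomial in $(\mu,\kappa)$, with
\[\det J\sim\prod_{\alpha>0}(\kappa_\alpha-\mu_\alpha)^{|W|/2}.\]
Hence $J\Xi$ commutes with $\mathbf H$, and $\det(J\Xi)\doteq\Delta(\Sigma^I)^{-1}$. It remains to show that $J\Xi$ takes holomorphic values on $\cL(\Sigma^I)$. By Theorem \ref{th:main}, it suffices to prove that $J\Phi_w$ vanishes on $\mu_\alpha=\kappa_\alpha$ when $\alpha>0$ and $w\alpha>0$.

At a generic point of this hyperplane, $\ker J$ is a non--zero proper submodule, and so is spanned by some of the $\delta_w$. The coefficient of $\delta_{s_iw}$ in $s_i\delta_w$ is $1-\kappa_i/w\mu(\alpha_i^\vee)$, which vanishes only if $w\alpha=\alpha_i$. Each of the sets $W^\pm=\{w\mid\pm w\alpha>0\}$ is connected under left multiplication by simple reflections, since it indexes the chambers in a half--space. Thus any $\delta_w$ with $w\in W^-$ generates $K_{W\mu}$, and $\ker J$ is spanned by all the $\delta_w$ with $w\in W^+$. For such $w$, the section $\Phi_w$ takes values in $\ker J$.
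\end{proof}

\section{The monodromy conjecture and special cases}\label{s:conseq}

In this section, we read off the consequences of Theorem \ref{th:main}. We write $\Sigma=\Sigma(\lambda,k)$, and
\[\Sigma'=R_{\Lambda,q}\setminus\Sigma=\{\alpha\in R\mid k_\alpha-\lambda_\alpha\in\IZ_{\leq0}\}.\]

\subsection{When the monodromy is covariant}\label{th:iff}
For a character $\eps$ of $W$, set
\[k^\eps_\alpha=\begin{cases}
\min(k_\alpha,1-k_\alpha)&\text{if }k_\alpha\in\frac12+\IZ,\\
k_\alpha&\text{if }k_\alpha\notin\frac12+\IZ\text{ and }\eps_\alpha=1,\\
1-k_\alpha&\text{if }k_\alpha\notin\frac12+\IZ\text{ and }\eps_\alpha=-1.
\end{cases}\]
For trivial $\eps$, this is the function $k^\flat$ of \ref{i:iff}.

\begin{theorem}
The monodromy of $\nabla^K(\vartheta,k)$ is isomorphic to $K(\Theta)^\eps$ if, and only if, $k^\eps_\alpha-\lambda_\alpha\notin\IZ_{>0}$ for all $\alpha\in R$.
\end{theorem}
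\begin{proof}
Let $E$ be the symmetric difference of $\Sigma$ and $\Sigma^\eps$. Note that $1-k_\alpha-\lambda_\alpha\in\IZ_{>0}$ exactly when $-\alpha\in\Sigma'$. On a $W$--orbit $O\subset R$, the stated condition therefore means that
\begin{enumerate}
\item $E\cap O=\emptyset$, if $q\ne-1$ on $O$,
\item $\Sigma\cap O=\emptyset$, if $q=-1$ and $k<0$ on $O$,
\item $\Sigma'\cap O=\emptyset$, if $q=-1$ and $k>0$ on $O$.
\end{enumerate}
If these hold, then $\Sigma=\Sigma^{\eps'}$ for a character $\eps'$ which agrees with $\eps$ wherever $q\neq-1$. Since $1=-q$ on the remaining orbits, $K(\Theta)^{\eps'}=K(\Theta)^\eps$. We conclude by Theorem \ref{th:main} and Proposition \ref{pr:examples}.

Conversely, assume that $M(\Sigma)\cong K(\Theta)^\eps$. Proposition \ref{pr:obstruction} gives (1). Suppose that $q=-1$ on $O$. Then $R_{\Lambda,q}\cap O$ is stable under $\alpha\mapsto-\alpha$. By Proposition \ref{pr:obstruction}, so is $E\cap O$, which is one of $\Sigma\cap O$ and $\Sigma'\cap O$. Hence both of these sets are stable. Now $(k_\alpha-\lambda_\alpha)+(k_\alpha-\lambda_{-\alpha})=2k_\alpha$. So $\Sigma$ cannot contain both $\pm\alpha$ if $k_\alpha<0$, and $\Sigma'$ cannot if $k_\alpha>0$. This gives (2) and (3).
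\end{proof}

\subsection{Principal series}\label{th:ps}
The following sufficient condition is in the spirit of the computations of Varagnolo and Vasserot for induced modules \cite{VV}.

\begin{theorem}
The monodromy of $\nabla^K(\vartheta,k)$ is isomorphic to $I(\Lambda)$ if
\begin{equation}\label{eq:ps}
\lambda_\alpha\notin(k_\alpha+\IZ_{\ge0})\cup(1-k_\alpha+\IZ_{\geq0})\qquad\text{for all }\alpha\in R_+.
\end{equation}
Every $\vartheta$ has a preimage $\lambda$ satisfying \eqref{eq:ps} in each of the following cases.
\begin{enumerate}
\item $0<\Re k_\alpha<1$ for all $\alpha$.
\item $k$ is a constant in $\IC\setminus\mathbb Q$.
\item $R$ is of type $\mathsf A_{n-1}$, and $q^j\neq1$ for $1\le j\le n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition \eqref{eq:ps} says that $\Sigma'$ contains no positive root and $\Sigma$ no negative one. That is, $\Sigma=R_{\Lambda,q}\cap R_+$, and Proposition \ref{pr:examples} applies.

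In cases (1) and (2), there is a $\mathbb Q$--linear map $\phi:\IC\to\mathbb R$ with $\phi(1)=1$ and $0<\phi(k_\alpha)<1$ for all $\alpha$. Choose $\lambda$ in its orbit so that $\phi(\lambda_\alpha)\le0$ for all $\alpha>0$. Then \eqref{eq:ps} holds.

In case (3), view the roots in $R_{\Lambda,q}$ as the arrows of a graph on $\{1,\dots,n\}$. A simple cycle with $a$ forward and $b$ backward arrows gives $q^{a-b}=1$ and $|a-b|\le n$, whence $a=b$. There is therefore an $\eta\in\fe^*$ with $\eta(\alpha^\vee)=1$ for all $\alpha\in R_{\Lambda,q}$. Set $p=\Re\lambda+(\frac12-\Re k)\eta$. For $\alpha\in R_{\Lambda,q}$, the number $p(\alpha^\vee)=\lambda_\alpha-k+\frac12$ is negative on $\Sigma$ and positive on $\Sigma'$. If $wp$ is antidominant, then $w\lambda$ satisfies \eqref{eq:ps}.
\end{proof}

\subsection{Rank 1}
Let $R=\{\pm\alpha\}$ and $\Re\lambda_\alpha\geq0$. By Proposition \ref{pr:examples}, the monodromy is $K(\Theta)$ if $\Sigma=\emptyset$, and $K(\Theta)^{\mathrm{sgn}}$ if $\Sigma'=\emptyset$. In the remaining case, $\lambda_\alpha\pm k\in\IZ$ and $\lambda_\alpha\geq\max(k,1-k)$. Then $-\lambda$ satisfies \eqref{eq:ps}, and the monodromy is $I(\Lambda^{-1})$.

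Together with Theorem \ref{th:iff}, this recovers \cite[Thm.~8.1]{TLW}, up to one sign. For $\lambda_\alpha,k\in\IZ$, the module $I(\Lambda^{-1})$ is a sum of two characters on which $Y^{\varpi^\vee}$ acts by $e^{\pi\ii\lambda_\alpha}$, as the central character requires. The statement in \cite{TLW} has the opposite sign, while the computation at $(\lambda_\alpha,k)=(1,0)$ in \cite[\S8.8]{TLW} agrees with ours.

\subsection{Integral values of $k$}\label{th:integer}
Let $k\in\IZ$ be constant, so that $\Hext$ is the group algebra of $W\ltimes P^\vee$. Let $\overline\cO$ be the ring of germs of holomorphic functions at $\Lambda\in H^\vee$, and set
\[S=\{\beta\in R\mid\lambda_\beta\in\IZ,\ |\lambda_\beta|<\max(k,1-k)\},\]
\[\mathcal R=\{(f_w)_{w\in W}\mid f_w\in\overline\cO,\ f_w\equiv f_{ws_\beta}\bmod(1-z_\beta)\text{ for all }\beta\in S\}.\]
The group $W\ltimes P^\vee$ acts on $\mathcal R$ by $(s_if)_w=f_{s_iw}$ and $(Y^\nu f)_w=z^{w^{-1}\nu}f_w$.

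\begin{theorem}
The monodromy of $\nabla^K(\vartheta,k)$ is isomorphic to $\mathcal R/\fm\mathcal R$ if $k\leq0$, and to $\mathcal R/\fm\mathcal R\otimes\mathrm{sgn}$ if $k\geq1$.
\end{theorem}
\begin{proof}
Here $R_{\Lambda,q}=R_\Lambda$. Take $p$ close to $\Re\lambda$ in \ref{th:basis}, and set $S^+=S\cap R^+_\Lambda$. Then $\Sigma=-(R_\Lambda^+\setminus S)$ if $k\le0$, and $\Sigma=-(R_\Lambda^+\setminus S)\cup S$ if $k\geq1$.

Let $\overline\cL$ be the image of $\cL(\Sigma)$ under the restriction $f\mapsto\bar f$ to $t=1$. By \eqref{eq:triang}, it is free on the $\bar b_w$, so $M(\Sigma)=\overline\cL/\fm\overline\cL$. At $t=1$, the formulae \eqref{eq:action} become those given above for $\mathcal R$.

Let $f\in\cL(\Sigma)$, $\beta\in R_\Lambda$ and $w\beta>0$. Let $d$ be the product of the $\pi_\alpha$ for $\alpha\in\Sigma\setminus\{\pm\beta\}$. Its restriction $\bar d$ is prime to $1-z_\beta$. By (L1), there are $g,g'\in\cO$ with
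\[d\cdot f_w=g\,\pi_\beta^{-\chi(\beta)},\qquad d\cdot f_{ws_\beta}=g'\,\pi_{-\beta}^{-\chi(-\beta)}.\]
By (L2), $g\,(1-t_\beta)^{\chi(-\beta)}=g'(1-t_\beta)^{\chi(\beta)}$ on $z_\beta=1$. Along $z_\beta=1$, the functions $\bar f_w$ and $\bar f_{ws_\beta}$ are therefore
\begin{itemize}
\item regular and equal, if neither of $\pm\beta$ is in $\Sigma$,
\item regular, if exactly one is,
\item at most simply singular, with opposite residues, if both are.
\end{itemize}

Thus $\overline\cL\subset\mathcal R$ if $k\le0$. If $k\geq1$, multiplying $\bar f_w$ by $\mathrm{sgn}(w)\prod_{\beta\in S^+}(1-z_\beta)$ embeds $\overline\cL\otimes\mathrm{sgn}$ in $\mathcal R$. In both cases, \eqref{eq:triang} shows that the image of $b_w$ has leading coefficient a unit times $\prod_{\beta\in S^+,\,w\beta<0}(1-z_\beta)$. The last paragraph of the proof of Theorem \ref{th:basis}, with $S$ in place of $R_\Lambda$ in (L2), then shows that these images span $\mathcal R$.
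\end{proof}

\begin{example}
Let $R$ be of type $\mathsf A_2$, $k=-1$ and $\lambda=\rho$. Then $\Lambda=1$ and $S=\{\pm\alpha_1,\pm\alpha_2\}$, so the congruences defining $\mathcal R$ are indexed by the edges of a hexagon. By Theorem \ref{th:iff}, the monodromy is neither $K(\Theta)$ nor $K(\Theta)^{\mathrm{sgn}}$.

It is not a principal series representation either. The only one with the right central character is $I(1)$, on which $P^\vee$ acts trivially. Since the hexagon is connected, the components of an element of $\mathcal R$ have the same value at $\Lambda$, and those of an element of $\fm\mathcal R$ have the same differential. Hence $(z^{w^{-1}\nu}-1)_w\notin\fm\mathcal R$ for $\nu\ne0$, and $Y^\nu$ does not fix the class of $(1)_w$.
\end{example}

\end{document}
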